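\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ms}[2]{\langle #1,#2\rangle}

\title{Duals of Paving Matroids and Stanley's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured in 1977 that the $h$-vector of a matroid is a pure $\cO$-sequence. Dall proved this for internally perfect matroids, and Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores proved it for paving matroids. We prove it for the dual of every paving matroid, with no restriction on rank, corank or representability. The order ideals are built greedily, and a Johnson-type inequality for the differences of the $h$-vector shows that the construction never fails.
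\end{abstract}

\maketitle

\section{Introduction}

A matroid of rank $d$ is \emph{paving} if each of its circuits has at least $d$ elements. For $d\ge2$, its hyperplanes then have at least $d-1$ elements, and every $(d-1)$-set lies in exactly one of them. Simple matroids of rank three are paving, and every Steiner system is the family of hyperplanes of a paving matroid.

An \emph{order ideal} is a finite set of monomials closed under taking divisors. It is \emph{pure} if its maximal elements have a common degree, and the vector counting its elements by degree is then a \emph{pure $\cO$-sequence}. The $h$-vector of a rank-$k$ matroid is defined by $\sum_i h_iq^i=\sum_I q^{|I|}(1-q)^{k-|I|}$, where $I$ runs over the independent sets. Our main result is the following.

\begin{theorem}\label{thm:main}
If the dual of a matroid $\cM$ is paving, then the $h$-vector of $\cM$ is a pure $\cO$-sequence.
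\end{theorem}

The motivation is a conjecture from \cite{Stanley}.

\begin{conjecture}[Stanley 1977]
The $h$-vector of every matroid is a pure $\cO$-sequence.
\end{conjecture}

The known cases fall roughly into two groups. In the first, monomials are attached to the bases by means of some extra structure. This is how one treats cographic matroids \cite{Merino}, cotransversal matroids \cite{Oh}, positroids \cite{HLO}, Dall's internally perfect matroids \cite{Dall}, and matroids with a cycle system \cite{CDMPY} or a fibre system \cite{Oh26}. The second group is defined by conditions that restrict the $h$-vector. It includes paving matroids \cite{MNRV}, truncations and matroids whose last nonzero $h_i$ is at most five \cite{CKV}, matroids of rank at most four \cite{KS}, and matroids of corank two \cite{DKK}.

Theorem \ref{thm:main} belongs to the second group, and its closest relative is the theorem of \cite{MNRV}. The $h$-vector of a paving matroid differs from that of a uniform matroid only in its last entry. After dualizing, arbitrarily many entries may differ, and the vector may end with an arbitrarily long decreasing run. Our order ideals are stacks of pure order ideals in two variables, glued by a compatibility condition like the one used by Constantinescu, Kahle and Varbaro \cite{CKV}. The work lies in choosing the layers so that they are compatible and give every entry of the $h$-vector exactly.

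In Section \ref{sec:prelim} we compute the $h$-vector and prove the inequalities that it satisfies. In Section \ref{sec:walls} we describe the construction and isolate two conditions under which it succeeds. We verify them for corank three in Section \ref{sec:three} and for all larger coranks in Section \ref{sec:four}. In Section \ref{sec:examples} we compare our class with the earlier ones.

\section{Preliminaries: Paving Matroids and Macaulay's Theorem}\label{sec:prelim}

We follow \cite{Oxley} for matroid terminology. Write $a_+=\max(a,0)$, and put $\ms af=\binom{a+f}{f}$ for $a\ge0$ and $\ms af=0$ for $a<0$.

\subsection{The $h$-vector}
Throughout, $\cN$ is a paving matroid of rank $e+2$ on $n$ elements and $\cM=\cN^*$. Corank at most one is trivial and corank two is in \cite{DKK}, so we assume $e\ge1$. Put $R=n-e$, so that $\cM$ has rank $R-2$. For a hyperplane $H$ of $\cN$ put $w_H=|H|-e$. Then $1\le w_H<R$, and two hyperplanes share at most $e$ elements. For $j\ge1$ and $1\le r\le e+1$ define
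\[
S_j=\sum_H\ms{w_H-j}{e},\qquad
T^r_j=\sum_H\ms{w_H-j}{e+1-r}-\ms{R-j}{e+1-r}.
\]
Note that $T^{r+1}_j=T^r_j-T^r_{j+1}$ and $T^r_R=-1$.

\begin{lemma}\label{lem:h}
For $1\le\tau\le R$ we have $h_{R-\tau}(\cM)=\ms{R-\tau}{e+1}-\sum_{j\ge\tau}S_j$. In particular $\sum_{j\ge1}T^1_j=0$.
\end{lemma}

\begin{proof}
The polynomial $(1-q)^{e+2}\sum h_iq^i$ is the sum of $q^{n-|X|}(1-q)^{|X|}$ over the spanning sets $X$ of $\cN$. The sum over all sets is $1$, and the sum over the subsets of $H$ is $q^{R-w_H}$. A nonspanning set with more than $e$ elements lies in exactly one hyperplane, and smaller sets contribute multiples of $q^R$. So the polynomial is congruent to $1-\sum_Hq^{R-w_H}$ modulo $q^R$. Compare coefficients, and use $h_{R-1}=0$ for the last claim.
\end{proof}

Let $J$ be the largest index with $T^1_J>0$, and put
\[
\sigma_j=(T^1_j)_+,\qquad \gamma_j=(T^2_j)_+ .
\]

\subsection{Inequalities}
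Suppose that $g$ subsets of a $v$-set have total size $I$ and pairwise share at most $r$ points. Applying the Cauchy--Schwarz inequality to the degrees of the points, as in the proof of Johnson's bound \cite{Johnson}, gives
\begin{equation}\label{eq:johnson}
I(I-v)\le rvg(g-1).
\end{equation}

\begin{lemma}\label{lem:key}
Let $1\le r\le e$, $f=e+1-r$ and $b_r=\sqrt{r(R+r)}-r$, and let $1\le j<R$.
\begin{enumerate}
\item[(a)] We have $f\,T^r_{j+1}\le(b_r-j)\,T^{r+1}_j$.
\item[(b)] If $T^r_{j+1}\ge0$, then $T^r_j>T^r_{j+1}$ and $j\le b_r$.
\item[(c)] If $J\ge2$, then $R\ge J^2+J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a real number $b\le R$ satisfies
\begin{equation}\label{eq:local}
\sum_{H\supseteq F}(w_H-b)_+\le R-b\quad\text{for every $(e-r)$-set $F$.}
\end{equation}
Summing over $F$ gives $\sum_H(w_H-b)_+\ms{w_H+r}{f-1}\le(R-b)\ms{R+r}{f-1}$. The ratio $\ms{w-j}{f-1}/\ms{w+r}{f-1}$ is nondecreasing in $w$, so
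\[
\sum_H(w_H-b)\ms{w_H-j}{f-1}\le(R-b)\ms{R-j}{f-1}.
\]
Since $f\ms{a-1}{f}=a\ms{a}{f-1}$, this says that $fT^r_{j+1}\le(b-j)T^{r+1}_j$.

The sets $H-F$ with $H\supseteq F$ have sizes $w_H+r$, lie in a set of size $v=R+r$, and pairwise share at most $r$ points. If \eqref{eq:local} fails at $F$, then the $g$ sets with $w_H>b$ have total size $I>v+(g-1)(b+r)\ge g(b+r)$, and $g\ge2$. For $b=b_r$ this contradicts \eqref{eq:johnson}, which proves (a).

For (c) take $r=1$ and $b=j=J-1$. As $T^1_J>0$, condition \eqref{eq:local} fails for some $F$. Then $I-v>(g-1)J$ and $I\ge g(J+1)$, so \eqref{eq:johnson} gives $R+1>J(J+1)$.

Finally, each ratio $\ms{w_H-j}{f}/\ms{R-j}{f}$ decreases strictly with $j$ until it vanishes. This gives the first claim in (b), and the second then follows from (a).
\end{proof}

In particular $\sigma_j>0$ exactly for $j\le J$, and $\sigma_j-\sigma_{j+1}=\gamma_j$ for $j<J$. The next lemma sums inequalities of type (a).

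\begin{lemma}\label{lem:sum}
Let $t_1>\dots>t_K>0$ and $f\ge1$, and suppose that $ft_{j+1}\le(b-j)(t_j-t_{j+1})$ for all $j<K$. Then every $j<K$ satisfies $j<b$ and
\[
(f+1)\sum_{i>j}t_i\le\Bigl(b-j+\frac1{4(b-j+1)}\Bigr)t_j .
\]
\end{lemma}

\begin{proof}
The hypothesis gives $j<b$ and $(b-j+f)t_{j+1}\le(b-j)t_j$. By downward induction, $(f+1)\sum_{i>j}t_i\le(b-j)t_j+(K-b)t_K$. Moreover $t_j/(b-j+1)$ is nonincreasing in $j$, and $(K-b)(b-K+1)\le1/4$.
\end{proof}

\subsection{Growth of ideals}
Order the monomials in $x_1,\dots,x_e$ by increasing degree, and within each degree lexicographically, starting with the power of $x_1$. For a finite set $A$ of monomials put $A^+=A\cup x_1A\cup\dots\cup x_eA$. After homogenizing, Macaulay's theorem \cite{Macaulay} says the following. If $A$ is the initial segment of size $s$, then $A^+$ is an initial segment, and its size $\partial(s)$ is the least possible for a set of size $s$. The function $\partial$ is strictly increasing. Taking the union of two distant translates of initial segments shows that $\partial(s+t)\le\partial(s)+\partial(t)$.

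We also need the extension of Macaulay's theorem to modules, in the following form.

\begin{theorem}[Hulett \cite{Hulett}]\label{thm:hulett}
Consider a graded submodule of a finitely generated free $\mathbb Q[x_1,\dots,x_e]$-module with basis in degree zero, and let $g(x)$ be its dimension in degree $x$. There are monomial ideals $I_1,I_2,\dots$ whose dimensions in each degree $x$ add up to $g(x)$, and such that $I_1$ has dimension $\min\{g(x),\ms x{e-1}\}$.
\end{theorem}

\section{Walls, Ceilings, and Ladders}\label{sec:walls}

We work with the variables $x_1,\dots,x_e,y,z$. A \emph{row} is a monomial $u$ in $x_1,\dots,x_e$ of degree less than $R$. Its \emph{level} is its degree and its \emph{length} is $\ell(u)=R-\deg u$. There are $\ms{R-j}{e}$ rows of length at least $j$.

Suppose that each interval $[0,\ell(u)]$ is cut at integer points into subintervals, which we call \emph{gaps}. Let $\cO$ be the set of monomials $uy^az^b$ such that some cut point $p$ of the row $u$ satisfies $a<p<\ell(u)-b$. Each of them divides one of the monomials $uy^{p-1}z^{\ell(u)-p-1}\in\cO$, which have degree $R-2$. For $\tau\ge1$, a monomial $uy^az^b$ of degree $R-\tau$ is missing from $\cO$ exactly when the interval $[a,\ell(u)-b]$, of length $\tau$, lies in a gap. By Lemma \ref{lem:h}, it therefore suffices to arrange that
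\begin{equation}\label{eq:goal}
\text{$\cO$ is an order ideal, with $S_j$ gaps of length at least $j$ for each $j\ge2$.}
\end{equation}

\begin{definition}
Let $U$ be an order ideal of rows. A \emph{wall} is a function $W\colon U\to\mathbb Z$ such that $W(u)-W(ux_i)\in\{0,1\}$ whenever $ux_i\in U$. A \emph{ceiling} is a wall $Z$ with $0\le Z\le\ell$ such that, after setting $Z=0$ outside $U$, exactly $S_j-\sigma_j$ rows satisfy $\ell-Z\ge j$ for each $j\ge1$.
\end{definition}

The minimum of two walls is a wall. If the rows of $U$ are cut at the values of a family of walls lying between $0$ and $\ell$, and the other rows are left uncut, then $\cO$ is an order ideal. Indeed, neither $W$ nor $\ell-W$ decreases on passing to a divisor.

Fix a ceiling $Z$; we construct one in each of the next two sections. Since $\sum_u\ell(u)=\sum_jS_j$ by Lemma \ref{lem:h}, we have $\sum_uZ(u)=\sum_j\sigma_j$. It remains to cut the intervals $[0,Z(u)]$ so that $\sigma_j$ of their gaps have length at least $j$, for each $j\ge2$. If $J=1$, the walls $\min(c,Z)$ with $c=0,1,\dots$ do this. From now on we assume $J\ge2$ whenever we cut below the ceiling.

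Call a wall $W$ \emph{graded} if it depends only on the level, and call a level $x$ a \emph{step} of $W$ if $W(x+1)=W(x)-1$. Joining $x$ to $x+1$ for every step $x$ partitions the levels into intervals, called \emph{blocks}. The \emph{$W$-order} lists the rows of $U$ block by block, starting at level $0$, and lists each block by decreasing level, with ties broken arbitrarily.

\begin{definition}
A \emph{ladder} consists of a graded wall $W$, its \emph{base}, and initial segments $A_J\subseteq\dots\subseteq A_1=U$ of the $W$-order with the following property: if $A_{j+1}$ meets a block, then $A_j$ contains that block and the next one, if there is one. The \emph{roof} of the ladder is $W+\sum_j\mathbf 1_{A_j}$, and its \emph{room} at $u$ is $Z(u)-W(u)$.
\end{definition}

The roof is a wall. Indeed, at most one $A_j$ separates $u$ from $ux_i$. It contains $u$ if $W(u)=W(ux_i)$, and it contains $ux_i$ otherwise. Let $\widehat A_j$ be the union of the blocks meeting $A_j$. For the same reason the \emph{rounded roof} $W+\sum_j\mathbf 1_{\widehat A_j}$ is a graded wall. It exceeds the roof by at most one. It keeps the steps of $W$ and gains at most one for each $A_j$ other than $\emptyset$ and $U$.

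We now build a list of ladders. Let $c_j$ count the pairs consisting of a ladder and a row of its set $A_j$ at which it has room at least $j$. Start with one ladder, with base $0$ and $A_J=\emptyset$. For $j=J,J-1,\dots,3$ in turn, do the following.
\begin{enumerate}
\item[(I)] In the last ladder, take for $A_j$ the smallest set permitted by $A_{j+1}$.
\item[(II)] Repeat the following while $c_j<\sigma_j$ and the last ladder has positive room at some row. If its set $A_j$ is not $U$, add the next row to it. Otherwise \emph{close} this ladder by setting $A_i=U$ for all $i<j$, and open a new ladder whose base is the rounded roof and whose sets $A_J,\dots,A_j$ are empty.
\end{enumerate}
Finish by performing (I) for $j=2$ and setting $A_1=U$. Let $V$ be the last roof. Cut the rows along $Z$ and along $\min(W,Z)$, where $W$ runs over the bases, the roofs, and $V+1,V+2,\dots$. For $j\ge2$ there are then $c_j$ gaps of length at least $j$ below $Z$.

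The unit gaps between a roof and the next base are called \emph{slivers}. In each row the other unit gaps below $Z$ are consecutive, because a closed ladder yields a unit gap only where its room is one. We call them the \emph{tail} of the row.

For $2\le j<J$, let $\varphi_j$ be the value of $c_j-c_{j+1}$ just after (I). At that moment consecutive bases differ by at least $j+1$ everywhere, and the $i$th base $W_i$ satisfies $0\le W_i\le(i-1)J$. The steps of all the bases lie in the set $P$ of steps of the last one, and
\begin{equation}\label{eq:P}
|P|\le J-j-1,
\end{equation}
because for each $i$ at most one ladder has $A_i\notin\{\emptyset,U\}$. A row contributes at most once to $\varphi_j$. We call it \emph{forced} if it contributes. A forced row is of one of two types:
\begin{enumerate}
\item[(a)] some ladder has room exactly $j$ there;
\item[(b)] the last ladder has room greater than $j$ there, and the row lies in its set $A_j-A_{j+1}$, which is contained in two blocks.
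\end{enumerate}

\begin{proposition}\label{prop:criterion}
The $h$-vector of $\cM$ is a pure $\cO$-sequence if the following conditions hold.
\begin{enumerate}
\item[(C1)] For $2\le j<J$, if $c_{j+1}\le\sigma_{j+1}$ then $\varphi_j\le\gamma_j$.
\item[(C2)] The number of slivers plus the number of tails of odd length is at most $\gamma_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (C1) and downward induction, $c_j\le\sigma_j$ for all $j\ge2$. Group each tail into as many disjoint pairs of adjacent gaps as possible, and let $\Pi$ be the total number of pairs. By (C2),
\[
\gamma_1+2\sigma_2+\sum_{j\ge3}\sigma_j=\sum_uZ(u)\le\gamma_1+2\Pi+2c_2+\sum_{j\ge3}c_j .
\]
If $c_j<\sigma_j$ for some $j\ge3$, then the last ladder has no positive room. Every tail then has length at most one, so $\Pi=0$, contradicting the display. Hence $c_j=\sigma_j$ for $j\ge3$, and $\Pi\ge\sigma_2-c_2$. Merge $\sigma_2-c_2$ of the pairs into gaps of length two. This removes only monomials of degree $R-2$ from $\cO$, so $\cO$ remains an order ideal and \eqref{eq:goal} holds.
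\end{proof}

Slivers lie in the sets $\widehat A_j-A_j$ of closed ladders, so they have $j\ge4$. Such a set is a proper subset of a block with at most $J-j+1$ levels. Hence, if no level of $U$ has more than $a$ rows,
\begin{equation}\label{eq:slivers}
\#\text{slivers}\le\sum_{j=4}^J\bigl((J-j+1)a-1\bigr)\le\binom{J-2}{2}a .
\end{equation}

\section{Matroids of Corank Three}\label{sec:three}

In this section $e=1$. The hyperplanes are lines, $S_j=\sum_H(|H|-j)_+$, and $T^2_j+1$ is the number of lines with more than $j$ points. Let $U$ consist of all $n-1$ rows, identified with their levels, and put
\[
Z(x)=R-x-\#\{j: x<\min(S_j,n-j)\}.
\]
The numbers $\min(S_j,n-j)$ decrease strictly while positive, so $Z$ is a ceiling. We have $Z(R-1)=0$ and $Z(0)=m$, where $m$ is the number of points off a longest line.

Call $x$ \emph{flat} if $Z(x)=Z(x+1)$, and let $x_0$ be the last level with $Z(x_0)=m$. The flat levels with $Z>0$ have the form $S_j-1$ with $j>J$, and $S_j-S_{j+1}$ is nonincreasing in $j$. Hence no two consecutive levels $x\ge x_0$ with $Z(x)>0$ are flat.

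\begin{lemma}\label{lem:three}
If $J\ge2$, then $m\ge J^2-J+1$, and $\gamma_j\ge\max\{2J,\sigma_{j+1}/(J-j)\}$ for $j<J$.
\end{lemma}

\begin{proof}
The $g$ lines with more than $J$ points satisfy $\sum(|H|-J)\ge n-J+1$ and $\sum|H|-\binom g2\le n$. Hence $\binom g2>J(g-1)$, so $\gamma_j\ge g-1\ge2J$. The bound $\sigma_{j+1}\le(J-j)\gamma_j$ holds because $\sigma_i-\sigma_{i+1}\le\gamma_i\le\gamma_j$ for $j<i\le J$.

Now discard a longest line, and restrict the other $g-1$ lines to the $m$ points off it. Their total size $I$ satisfies $I\ge J(g-1)$ and $I\ge(J-1)(g-1)+m+1$. So \eqref{eq:johnson} gives $m>J(J-1)$.
\end{proof}

\begin{proposition}\label{prop:three}
Conditions \textup{(C1)} and \textup{(C2)} hold when $e=1$.
\end{proposition}

\begin{proof}
For (C1), put $\Delta=J-j\le J-2$, and let $D$ be the number of ladders with room greater than $j$ somewhere. Call a row \emph{marked} if some ladder has room $j$ there. Only the first $D+1$ ladders can mark a row. Let $\epsilon=1$ if a row before $x_0$ is marked, and $\epsilon=0$ otherwise. We claim that
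\begin{equation}\label{eq:phi3}
\varphi_j\le2D+2\Delta+\epsilon x_0 .
\end{equation}

To see this, charge the marked rows $x\ge x_0$ and the rows of type (b) as follows. A row in $P$ is charged to itself. At a marked row that is neither flat nor in $P$, the room of a ladder falls from $j$ to $j-1$. The last such fall is charged to the ladder. Each earlier one is charged to the next row at which the room returns from $j-1$ to $j$; that row is in $P$, and is neither marked nor of type (b). A flat marked row outside $P$ is followed by a marked row that is not flat, and is charged to the same object.

Each ladder and each element of $P$ is charged at most twice. At most one row of type (b) is outside $P$, namely the top of the second block, and there is no row of type (b) if there are more than $D$ ladders. With \eqref{eq:P} this proves \eqref{eq:phi3}.

If $D\le2$ and $\epsilon=0$, then $\varphi_j\le2J\le\gamma_j$. In the other cases, by Lemma \ref{lem:three} and integrality, it is enough to show that
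\begin{equation}\label{eq:need3}
c_{j+1}>\Delta(2D+2\Delta-1+\epsilon x_0).
\end{equation}
The first $D-1$ ladders are closed, and by the stopping rule in (II) ladder $D$ contributes at least $1$ to $c_{j+1}$. If $\epsilon=1$, then $DJ\ge m-j$, so $D\ge J-1>\Delta$. Each of the first $\Delta$ ladders then has room at least $m-(J-3)J>j$ on all rows before $x_0$. This accounts for the term $\Delta\epsilon x_0$.

For $i<D$ let $q_i$ count the rows $x\ge x_0$ at which ladder $i$ has room greater than $j$. It remains to prove $\sum q_i\ge\Delta(2D+2\Delta-1)$. We have
\[
q_i\ge m-(i-1)J-j\qquad\text{and}\qquad q_i\ge3(D-i)+1.
\]
For the second bound, note that ladder $i$ has room at least $j+1+3(D-i)$ at some row $x\ge x_0$, and that its room falls by at most one per row until it is nonpositive.

If $D=2$, then $\epsilon=1$, so $J=3$ and $q_1\ge5$, as needed. If $D\ge3$, then
\[
q_1+q_2\ge2m-J-2j\ge(J-2)(2J-1)+2\Delta\ge\Delta(2\Delta+5).
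\]
So it suffices that the remaining $t=D-3$ numbers $q_i$, if there are any, have average at least $2\Delta$. The second bound gives this unless $3t+5<4\Delta$. In that case $3t\le4J-14$ and $J\ge5$, and the first bound gives an average of at least
\[
m-j-\tfrac12J(t+3)\ge\tfrac16J(2J-1)+1-j\ge2\Delta .
\]
This proves \eqref{eq:need3}, and hence (C1).

For (C2), the de Bruijn--Erd\H os theorem \cite{dBE} says that there are at least $n$ lines, so $\gamma_1\ge n-1$. Given the values of the bases and of $V$ at a row, the values of $Z$ that produce an odd tail include no two consecutive integers. Each index $j\ge2$ creates at most two new levels at which a base or $V$ changes. So there are at least $m-2(J-1)$ levels $x$ at which $Z$ falls and none of these walls changes. For each of them, one of the rows $x$ and $x+1$ has an even tail. Thus at least $(J^2-3J+3)/2$ of the $n-1$ rows have even tails. By \eqref{eq:slivers} there are at most $\sum_{j=4}^J(J-j)$ slivers, which is fewer.
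\end{proof}

\section{Matroids of Larger Corank}\label{sec:four}

Now let $e\ge2$. We first use as many whole rows as possible as single gaps. This absorbs the large hyperplanes, and Lemma \ref{lem:key} controls what is left.

\subsection{The ceiling}
Apply Theorem \ref{thm:hulett} to a direct sum of principal ideals generated in the degrees $R-w_H$, and let $U$ be the set of rows outside $I_1$. Then $U$ has $a_x=(-T^2_{R-x})_+$ rows of level $x<R$. Let $J'\le R$ be the largest index with $T^2_{J'}\ge0$, so that $J'\ge J$. By Lemma \ref{lem:key}(b), the levels of $U$ are $0,\dots,X$ with $X=R-J'-1$. Set $a_x=0$ for all $x>X$, and put
\[
\rho=|U|,\qquad \rho_x=a_0+\dots+a_x,\qquad s_j=\sum_{i\ge j}\gamma_i .
\]
There are $S_j-s_j$ rows of length at least $j$ outside $U$. Moreover $\sigma_j=(s_j-\rho)_+$ and $\sum_js_j=\sum_{u\in U}\ell(u)$.

The number $s_j$ is the total number of monomials of degree at most $R-j$ in the ideals $I_2,I_3,\dots$. Macaulay's theorem and subadditivity therefore give $s_j\ge\partial(s_{j+1})$. For an initial segment $A$ of the order on all monomials we have $(A-U)^+\subseteq A^+-U$, and so
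\begin{equation}\label{eq:growth}
|A^+\cap U|\le\partial(|A|)-\partial(|A-U|)\le\partial(|A\cap U|).
\end{equation}
Let $E_j$ consist of the first $\min(s_j,\rho)$ elements of $U$. By \eqref{eq:growth}, $E_{j+1}^+\cap U\subseteq E_j$. At most $J'$ of these sets are nonempty, so
\[
Z=\ell-\sum_j\mathbf 1_{E_j}
\]
is a ceiling.

For $i>J$ with $s_i>0$, let $\beta_i$ be the highest level meeting $E_i$, and call these levels \emph{broken}. They are distinct, because $s_{i+1}>\rho_{x-1}$ implies $s_i>\rho_x$ by \eqref{eq:growth} (or by $\partial(1)>1$ if $x=0$). For all $x\ge0$ put
\[
Y(x)=R-x-J-\#\{i:\beta_i\ge x\}\ \ge\ X+1-x .
\]
Then $Z=Y$ on unbroken levels and $Z\in\{Y,Y+1\}$ on broken ones. The difference $Y(x)-Y(x+1)$ is $0$ if $x$ is broken and $1$ otherwise.

We use the parameters
\[
\omega=\sqrt{R+1},\quad \Omega=\sqrt{2R+4},\quad \nu=\Omega-\tfrac74,\quad L=\tfrac12\Omega\bigl(\Omega-\tfrac52\bigr),\quad a=\frac{e\rho}{L}.
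\]
Lemma \ref{lem:key} with $r=2$, followed by Lemma \ref{lem:sum} for the sequence $\gamma$, gives $J'\le\Omega-1$ and
\begin{equation}\label{eq:hazard}
e\,s_{j+1}\le(\nu-j)\gamma_j\qquad\text{whenever }s_{j+1}>0 .
\end{equation}
If $J\ge2$, Lemma \ref{lem:key}(c) gives $J<\omega-\frac12<\Omega/\sqrt2$. If $J\ge3$, it also gives $\Omega>5$.

\begin{lemma}\label{lem:levels}
The sequence $(a_x)$ is unimodal, $\rho_x\le(1+e/x)\rho_{x-1}$ for $x\ge1$, and
\[
\sum_js_j\ge\frac{n+eJ'}{e+1}\,\rho .
\]
If $e=2$, then $a_x\le2\rho/(X+1)$ for all $x$. If $J\ge3$, then $X+1\ge L$ and $a_x\le a$ for all $x$.
\end{lemma}

\begin{proof}
As in the proof of Lemma \ref{lem:key}(b), the ratio $a_x/\ms x{e-1}$ is nonincreasing in $x$. Hence $a_x\le e\rho_x/(x+e)$, and the average level in $U$ is at most $eX/(e+1)$. These are the first two inequalities. For $J\ge3$ we have $X+1\ge\Omega^2/2-\Omega-1\ge L$.

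For $x\le X$ we have $a_x-a_{x-1}=-T^3_{R-x}$, where $a_{-1}=0$. If $e=2$, these differences are nonincreasing. So $a_{-1},\dots,a_X$ is concave and $\rho\ge\frac12(X+1)\max a_x$. If $e\ge3$, Lemma \ref{lem:key}(b) with $r=3$ shows that the sequence is unimodal, with a maximum at some $x\ge R-b_3-2$. There $x+e\ge R+4-\sqrt{3R+9}\ge L$, so $a_x\le a$ when $J\ge3$.
\end{proof}

\subsection{Forced rows}

\begin{proposition}\label{prop:C1}
Condition \textup{(C1)} holds when $e\ge2$.
\end{proposition}

\begin{proof}
Fix $2\le j<J$ with $c_{j+1}\le\sigma_{j+1}$, and put
\[
t=\nu-j,\qquad \kappa=L/t,\qquad \lambda=L/e=\rho/a,\qquad \zeta=s_{j+1}/\rho .
\]
By \eqref{eq:hazard} it is enough to show that $\varphi_j\le\kappa\zeta a$. We always have $\varphi_j\le\rho$. Since $\gamma_j\ge\gamma_{J-1}\ge e\rho/(\nu-J+1)$, we may assume that
\begin{equation}\label{eq:esmall}
e<\nu-J+1 .
\end{equation}

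Let $D$ be the number of ladders with room at least $j$ somewhere. We may assume $D\ge1$. Put $n_i=(i-1)J+j$. Ladder $i$ has room greater than $j$ outside the highest $n_i$ levels of $U$, and the first $D-1$ ladders are closed. Therefore
\begin{equation}\label{eq:zeta}
\zeta\ge1+\frac{c_{j+1}}\rho\ge1+\sum_{i<D}\Bigl(1-\frac{n_i}\lambda\Bigr)_+ .
\end{equation}

Let $B$ be the set of broken levels among the highest $n_D$ levels. Extend each base $W_i$ as a constant beyond $X$, and put $r_i=Y-W_i$. Consider a level $x\notin P\cup B$ that contains a forced row and is not the top of one of the two blocks in (b). Then $r_i(x)=j$ and $r_i(x+1)=j-1$ for some $i\le D$. Call $x$ \emph{principal} if $r_i$ stays below $j$ afterwards. Otherwise $r_i$ next returns from $j-1$ to $j$ at a level of $P\cap B$, and this level determines $i$ and $x$. Thus there are at most $D$ principal levels, and at most
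\begin{equation}\label{eq:other}
|P\cup B|+|P\cap B|+2=|P|+|B|+2
\end{equation}
other levels contain forced rows.

\smallskip
\emph{Case 1: $n_D\le\lambda$.} We first show that the elements of $B$ are at least $J$ apart. Otherwise there is $x=\beta_{i+1}\in B$ with $i>J$ and $\beta_i<x+J$. Put $v=\nu-J-1$. By \eqref{eq:hazard} and Lemma \ref{lem:levels}, $v>0$ and
\[
1+\frac ev\le\frac{s_i}{s_{i+1}}<\frac{\rho_{x+J-1}}{\rho_{x-1}}\le\exp\Bigl(\frac{eJ}x\Bigr).
\]
Since $\log(1+e/v)\ge e/(v+e/2)$, we get $x<J(v+e/2)$. Now $J+v=\Omega-\frac{11}4$, and $e<v+2$ by \eqref{eq:esmall}. Hence $J(v+e/2)$ is at most
\[
\tfrac14\bigl(\Omega-\tfrac74\bigr)^2\le\tfrac12L,\qquad
\tfrac14\bigl(\Omega-\tfrac54\bigr)^2\le\tfrac23L,\qquad
\tfrac38\bigl(\Omega-\tfrac{25}{12}\bigr)^2\le\tfrac34L
\]
for $e=2$, $e=3$ and $e\ge4$, respectively. This contradicts $x\ge X+1-\lambda\ge(1-1/e)L$.

As $n_D<DJ$, we conclude that $|B|\le D$. So $\varphi_j\le(2D+2+p)a$, where $p=J-j-1$. The numbers $n_1,\dots,n_{D-1}$ have sum at most $(D-1)n_D/2$, so \eqref{eq:zeta} gives $2D+2\le4\zeta$. Since $s_J>\rho$, inequality \eqref{eq:hazard} also gives
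\[
\zeta\ge\prod_{i=j+1}^{J-1}\Bigl(1+\frac2{\nu-i}\Bigr)=\frac{t(t+1)}{(t-p)(t+1-p)}\ge\Bigl(1-\frac p{t+1}\Bigr)^{-2},
\]
whence $p\le\frac4{27}(t+1)\zeta$. It remains to check that $4+\frac4{27}(t+1)\le\kappa$. As $\Omega\ge t+\frac{15}4$, this follows from
\[
L-4t-\tfrac4{27}t(t+1)\ge\tfrac{19}{54}t^2-\tfrac{89}{54}t+\tfrac{75}{32}>0 .
\]

\smallskip
\emph{Case 2: $n_D>\lambda$.} For a principal level $x$ of ladder $i$, let $x'$ and $x''$ be the last levels at which $r_i$ equals $j-1$ and $j-2$. They are unbroken, and every earlier ladder has room at least $2j-1>j$ on them. So they contain no forced row, and the intervals $[x,x'']$ belonging to different ladders are disjoint. By unimodality, the sum of $2a_x-a_{x'}-a_{x''}$ over the principal levels is at most $2a$.

Let $\Sigma$ be the total size of the other levels containing forced rows. It follows that the principal levels have total size at most $(\rho-\Sigma+2a)/3$. By \eqref{eq:P} and \eqref{eq:other}, $\Sigma\le(J'-j+1)a\le(\Omega-j)a$. With $c=\Omega+1-j$ we obtain
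\begin{equation}\label{eq:min}
\varphi_j/a\le\min\{\lambda,(\lambda+2c)/3\}.
\end{equation}

We are done if $\lambda\le\kappa$, so assume $\lambda>\kappa$. Note that $\kappa\ge\Omega/2>J/\sqrt2$, and that $\kappa\ge j$ because $jt\le\nu^2/4\le L$. For $y\ge0$ we have $\sum_{i\ge0}(y-iJ)_+\ge y(y+J)/(2J)$. So \eqref{eq:zeta} gives
\[
\zeta\ge1+\frac{(\lambda-j)(\lambda-j+J)}{2J\lambda}\ge\xi(\lambda),
\qquad\text{where }\ \xi(y)=\frac32+\frac{y-2j}{2J}-\frac{j(J-j)}{2J\kappa}.
\]
The function $\kappa\xi$ is affine with slope greater than $1/3$, and $\kappa\xi(\kappa)\ge\kappa$. Comparing with \eqref{eq:min}, we are done if $c\le\kappa$. If $c>\kappa$, it suffices to show that $\xi(c)\ge c/\kappa$.

In this last case $3j\le\Omega+1$, since otherwise $tc<\frac49(\Omega-\frac{25}8)(\Omega+1)<L$. Hence $c\ge2j$, and
\[
\xi(c)\ge\frac32+\frac{\Omega+1-3j}{\sqrt2\,\Omega}-\frac{\sqrt2}8\ge2-\frac{2.13j-0.7}\Omega .
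\]
On the other hand,
\[
\frac c\kappa\le2\Bigl(1-\frac{j-1}\Omega\Bigr)\Bigl(1-\frac{j-3/4}\Omega\Bigr)\le2-\frac{10j/3-3}\Omega .
\]
Since $10j/3-3\ge2.13j-0.7$ for $j\ge2$, the proof is complete.
\end{proof}

\subsection{Slivers and tails}

\begin{proposition}\label{prop:C2}
Condition \textup{(C2)} holds when $e\ge2$.
\end{proposition}

\begin{proof}
There are at most $\rho$ odd tails, so it is enough to show that there are at most $\gamma_1-\rho$ slivers. By \eqref{eq:hazard} and Lemma \ref{lem:sum} for the sequence $s$,
\[
\sum_js_j\le\frac{(\nu+e+\frac14)(\nu+e-1)}{e(e+1)}\,\gamma_1\le\frac{(\Omega+e-2)^2}{e(e+1)}\,\gamma_1 .
\]
Combine this with Lemma \ref{lem:levels}, the identity $n=\Omega^2/2+e-2$, and the Cauchy--Schwarz inequality to get
\begin{equation}\label{eq:first}
\frac\rho{\gamma_1}\le\frac{(\Omega+e-2)^2}{e(n+eJ)}\le\frac2e+\frac{(e-2)^2}{e\bigl((J+1)e-2\bigr)}\le1 .
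\end{equation}
For $J\le3$ there are no slivers, and we are done.

Assume $J\ge4$. Then $\omega^2\ge21$ and $J+\frac52\le\Omega\le1.45\,\omega$. The sum $\sum_{i>J}s_i$ is at most $(J'-J)\rho$. By Lemma \ref{lem:sum} it is also at most $\bigl(1+\frac{\Omega-J-5/2}{e+1}\bigr)\rho$. Average these two bounds with weights $e$ and $1$, and insert the result and Lemma \ref{lem:levels} into
\[
\sum_j\sigma_j=\sum_js_j-J\rho-\sum_{i>J}s_i .
\]
Using $J\le\omega-\frac12$, we get
\[
\sum_j\sigma_j\ge\frac{Q\rho}{e+1},\qquad\text{where }\ Q=\omega^2-\omega+e-\frac32-\frac{0.45\,\omega-2}{e+1}.
\]
Lemma \ref{lem:key}(a) with $r=1$ and Lemma \ref{lem:sum} for the sequence $\sigma$ give
\[
\sum_j\sigma_j\le\frac{\Lambda\gamma_1}{e(e+1)},\qquad\text{where }\ \Lambda=(\omega+e-2)(\omega+e-0.93).
\]
Hence
\begin{equation}\label{eq:second}
\gamma_1/\rho\ge eQ/\Lambda .
\end{equation}

\smallskip
\emph{Case 1: $e=2$.} Here $X+1\ge\omega^2-1.5\,\omega$. By \eqref{eq:slivers} and Lemma \ref{lem:levels},
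\[
1+\frac{\#\text{slivers}}\rho\le1+\frac{(\omega-2.5)(\omega-3.5)}{\omega(\omega-1.5)}=2-\frac1\omega\Bigl(4.5-\frac2{\omega-1.5}\Bigr).
\]
By \eqref{eq:second}, $\gamma_1/\rho\ge2-\frac1\omega\bigl(4.5-\frac7{\omega+1.07}\bigr)$, which is larger.

\smallskip
\emph{Case 2: $e\in\{3,4\}$ or $5\le e\le\omega/3$.} Since $L\ge\omega^2-1.8125\,\omega+1$ and $\omega^2\ge21$,
\[
\frac1L\binom{J-2}2\le\frac{(\omega-2.5)(\omega-3.5)}{2L}\le\frac12-\frac{1.9}\omega .
\]
By \eqref{eq:slivers} and \eqref{eq:second} it suffices to show that
\[
G=Q-\Lambda\Bigl(\frac1e+\frac12-\frac{1.9}\omega\Bigr)
\]
is nonnegative. Expanding gives
\[
G\ge\frac{\omega^2}6-1.78\,\omega+6.1>0\quad(e=3),\qquad
G\ge\frac{(\omega-6)^2}4+\frac{11.6}\omega-1.1>0\quad(e=4).
\]
For $5\le e\le\omega/3$, use $Q\ge\omega^2-1.1\,\omega+3$ and $\Lambda\le(\omega+e-1)^2$. The resulting lower bound for $G$ is concave in $e$. At $e=5$ it is at least $0.3\,\omega^2-4.8\,\omega+7$, and at $e=\omega/3$ it is at least $\omega^2/9-1.73\,\omega+5$. Both are positive because $\omega\ge15$.

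\smallskip
\emph{Case 3: $e\ge5$ and $\omega<3e$.} Now \eqref{eq:first} gives $\rho\le\gamma_1/2$. Put $\theta=\min\{1,e/(\nu-2)\}$. From $\Omega\le4.35\,e$ and $e\ge5$ we get $\Omega\theta^2\ge3/2$. By \eqref{eq:hazard},
\[
\gamma_1\ge\frac{e\,s_2}{\nu-1}\ge\frac\Omega2(1+\theta)^{J-2}a .
\]
A binomial random variable with success probability $\theta/(1+\theta)\le1/2$ takes the value $2$ with probability at most $3/8$. Therefore
\[
\binom{J-2}2a\le\frac{3(1+\theta)^{J-2}}{8\theta^2}\,a\le\frac{3\gamma_1}{4\Omega\theta^2}\le\frac{\gamma_1}2 ,
\]
and \eqref{eq:slivers} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have constructed a ceiling for every $e\ge1$, which settles the case $J=1$. For $J\ge2$ apply Proposition \ref{prop:criterion}. Its hypotheses hold by Proposition \ref{prop:three} if $e=1$, and by Propositions \ref{prop:C1} and \ref{prop:C2} if $e\ge2$.
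\end{proof}

\section{Examples and Comparison with Other Classes}\label{sec:examples}

\begin{example}
Let $\cN$ be the projective plane of order three. Then
\[
h(\cM)=(1,3,6,10,15,21,28,36,45,42,27).
\]
Here $R=12$, $J=3$, $(\sigma_1,\sigma_2,\sigma_3)=(27,15,3)$ and $Z(x)=(9-x)_+$. The construction uses a single ladder, with $A_3=\{0,1,2\}$ and $A_2=\{0,1,2,3\}$, so $c_2=4$. The nonempty tails have lengths $6,5,4,4,5,4,3,2,1$. They contain $15$ disjoint pairs, and merging any $11$ of these gives a pure order ideal with the required degree sequence.

This matroid is \emph{interesting} in the sense of \cite{Dall}, that is, it lies in none of the eight families listed there. It has rank $10$, thirteen elements and last entry $27$, and its dual is simple. All of its circuits have nine elements, so it is neither paving nor a truncation. It is not regular. It has $M(K_4)$ as a contraction, so it is not a gammoid, and hence is neither cotransversal nor a positroid. It is not internally perfect either, since by \cite{Dall} that class is closed under contraction and does not contain $M(K_4)$.
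\end{example}

\begin{example}
Let $\cN$ be the rank-four matroid of the Steiner system $S(3,6,22)$. It has $77$ hyperplanes, all with $w_H=4$, and $R=20$. The set $U$ consists of the $136$ monomials of degree at most $15$ in two variables, and $(s_1,\dots,s_4)=(696,408,196,60)$. Thus $J=3$, and $h(\cM)$ ends with $816,892,832,560$.
\end{example}

Theorem \ref{thm:main} covers $M(K_4)$ and all uniform matroids, which supply the first examples of matroids that are not internally perfect. It does not contain Dall's theorem: the interesting perfect matroid of \cite{Dall} has corank three and has series pairs, so its dual is not paving.

Stanley's conjecture in general is not settled here, even in corank three. Our construction uses unit gaps to fill leftover space, and these may be unavailable when $\cN$ has large parallel classes. A more accessible next step seems to be the following special case, which would combine Theorem \ref{thm:main} with the theorem of \cite{MNRV}.

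\begin{conjecture}
If the nonempty proper cyclic flats of a connected matroid form an antichain, then its $h$-vector is a pure $\cO$-sequence.
\end{conjecture}

\end{document}
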